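\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Odd dimensions and extremal metrics under PIC]{Positive isotropic curvature: two-forms in odd dimensions and extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\lambda_1^{(2)}>(n-3)\sigma/2$ on every closed $\sigma$-PIC
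manifold of odd dimension $n\ge5$, where $\sigma>0$. The proof compares the
Bochner formula of a two-form with that of a vector field in its kernel. In
even dimensions, we determine all metrics attaining the Chow--Wang bound
$\lambda_1^{(2)}\ge(n-1)\sigma/2$, with no hypothesis on the rank of an
eigenform. Such metrics exist on $S^n$ and on every connected sum of copies of
$S^{n-1}\times S^1$, and every closed oriented Riemannian surface is a
Gromov--Hausdorff limit of them. This strengthens the known counterexamples to
the width and stable-disk conjectures.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with $n\ge4$. The isotropic curvature of
an orthonormal four-frame is the number
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234},
\]
where $R_{1212}=1$ on the unit sphere. The metric is called PIC if this number
is always positive, and $\sigma$-PIC if it is never smaller than the constant
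$\sigma\ge0$. Thus the unit sphere is $4$-PIC. We study how such a bound
affects large-scale geometry and the lowest eigenvalue $\lambda_1^{(2)}$ of the
Hodge Laplacian $\Delta_H=dd^*+d^*d$ on two-forms.

The condition goes back to the sphere theorem of Micallef--Moore \cite{MM}.
Micallef--Wang \cite{MW} and Seaman \cite{Seaman} found that, in even
dimensions, it makes the Bochner curvature term on two-forms positive.
Chow--Zhu \cite{ChowZhu} gave the quantitative version. On the geometric side,
Gromov \cite{Gromov} conjectured that a positive lower bound controls the
Urysohn $1$-width $\UW_1$ of the universal cover, and he and Schoen conjectured
that it controls the inradius of stable minimal disks. The closest earlier work
is that of Chow--Wang \cite[Theorems~1.4 and~1.5]{CW}, who proved the following.
\begin{enumerate}[(i)]
\item There are $4$-PIC metrics on $S^n$ for which $\UW_1$ and the inradius of
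a stable minimal disk are arbitrarily large.
\item If $M$ is closed and $\sigma$-PIC, $\sigma>0$, and \emph{$n$ is even}, then
\begin{equation}\label{eq:CW}
\lambda_1^{(2)}(M,g)\ge\frac{n-1}{2}\sigma.
\end{equation}
\item If equality holds and a closed eigenform attaining it \emph{has rank at
least four somewhere}, then $M$ is a round sphere or a round real projective
space.
\end{enumerate}

There has been further recent progress. Brendle--Tsiamis \cite{BT} extended
Brendle's Ricci flow classification \cite{Brendle} to all dimensions; see
\cite{CW2} for an approach through minimal spheres in dimensions five and six.
Estimates for forms that hold in both parities were obtained under
sectional-scalar pinching \cite{Ge,LMP}, and under the Petersen--Wink condition
by Chow--Koh--Wu \cite{CKW}, who also analyzed equality. These hypotheses force
nonnegative Ricci curvature, whereas PIC does not. To our knowledge, no positive
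lower bound for $\lambda_1^{(2)}$ in terms of $\sigma$ was known in odd
dimensions, and the rank-two equality case of \eqref{eq:CW} had not been
classified.

We improve each of (i)--(iii). The first theorem shows that the large surface in
(i) can have any prescribed geometry, and that the examples can attain equality
in \eqref{eq:CW}. Let $M_j$ be the connected sum of $j$ copies of
$S^{n-1}\times S^1$, with $M_0=S^n$.

\begin{theorem}\label{thm:flex}
Let $n\ge4$, let $(\Sigma,g_0)$ be a closed connected oriented Riemannian
surface of genus $\gamma$, and let $j\ge2\gamma$. For every $\delta>0$ there is
a smooth $4$-PIC metric $g$ on $M_j$ with the following properties.
\begin{enumerate}[\rm(a)]
\item There are a domain $\Sigma'\subset\Sigma$, obtained by deleting
$j-2\gamma+1$ open disks of diameter less than $\delta$, and an embedding
$\iota:\Sigma'\to M_j$ with $\delta$-dense image, such that
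\[
\iota^*g\ge g_0,\qquad |d_g(\iota x,\iota y)-d_{g_0}(x,y)|\le\delta
\quad(x,y\in\Sigma').
\]
The image is a totally geodesic stable minimal surface.
\item The number $2(n-1)$ is an eigenvalue of $\Delta_H$ on two-forms. If $n$ is
even, equality holds in \eqref{eq:CW}.
\end{enumerate}
In particular, $(\Sigma,g_0)$ is a Gromov--Hausdorff limit of $4$-PIC metrics on
$M_j$.
\end{theorem}

To recover (i), take $j=0$ and let $\Sigma$ be a round sphere of large radius.
Then $\Sigma'$ is a disk containing a hemisphere $H$, and
$\UW_1(S^n,g)\ge\UW_1(H)-\delta$. The width of $H$ is a positive multiple of the
radius, by the Lebesgue covering lemma. The disks in \cite{CW} grow
exponentially, while here the limit may be round or contain arbitrarily large
flat regions.

The second theorem provides a spectral gap in the dimensions missing from (ii).

\begin{theorem}\label{thm:odd}
Let $(M^n,g)$ be a closed $\sigma$-PIC manifold of odd dimension $n\ge5$. If
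$\sigma>0$, then
\begin{equation}\label{eq:odd}
\lambda_1^{(2)}(M,g)>\frac{n-3}{2}\sigma.
\end{equation}
If $\sigma=0$, then every harmonic two-form is parallel.
\end{theorem}

Thus the Bochner method gives $b_2=0$ under PIC in every dimension. We claim no
novelty for this topological consequence, which also follows from the
classification theorems where they apply. The new ingredient is a
$1$-Lipschitz map $\omega\mapsto Y(\omega)$ from two-forms to vectors, for which
the curvature term of $\omega$ dominates $\Ric(Y,Y)$. The Bochner formula for
$Y$ then absorbs the uncontrolled Ricci curvature.

The third theorem removes the rank hypothesis from (iii). A \emph{profile} is a
pair $(B,u)$ of the following kind. Here $(B,g_B)$ is a complete connected
surface with nonempty boundary, whose double is a smooth Riemannian surface. The
function $u$ is positive in the interior, its odd extension to the double is
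smooth, and $|du|=1$ on $\partial B$. The metric $g_B+u^2g_{S^{n-2}}$ then
defines a smooth manifold $M(B,u)$, in which the spheres over $\partial B$ are
collapsed to points. Let $K$ be the Gaussian curvature of $B$, and put
$\kappa=(1-|du|^2)/u^2$. We call the profile \emph{extremal} if, in the interior,
\begin{equation}\label{eq:extremal}
-\Delta u=2u,\qquad K+\kappa\ge2,\qquad\text{and, when $n\ge5$,}\quad
\nabla^2u+\kappa u\,g_B\ge0.
\end{equation}
For example, the unit hemisphere with its height function gives the unit sphere.

\begin{theorem}\label{thm:equality}
Let $(M^n,g)$ be closed and connected, with $n\ge4$ even. The following are
equivalent.
\begin{enumerate}[\rm(a)]
\item The metric is $4$-PIC and $\lambda_1^{(2)}(M,g)=2(n-1)$.
\item $M$ is isometric to $M(B,u)/\Gamma$, where $(B,u)$ is a simply connected
extremal profile and $\Gamma\subset\operatorname{Isom}(B,u)\times O(n-1)$ acts
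freely and properly discontinuously. Moreover, either $\Gamma$ preserves the
orientation of $B$, or $n=4$ and $\Gamma$ preserves the orientation of $S^2$.
\end{enumerate}
\end{theorem}

The local warped product structure is due to Chow--Wang. We determine the fiber,
the zero set of the eigenform, and the global geometry. Moroianu
\cite{Moroianu} classified compact manifolds carrying a Killing field whose
derivative is a twistor form. In our setting the corresponding field
$(d^*\omega)^\sharp$ need not be Killing.

Two natural statements remain unproved. First, the round sphere shows that the
best constant in \eqref{eq:odd} is at most $(n-1)/2$. So \eqref{eq:odd} is
optimal to leading order in $n$, but we do not know whether \eqref{eq:CW} itself
holds in odd dimensions. Second, our examples collapse to surfaces, and we do
not know whether $\sigma$-PIC bounds the Urysohn $2$-width for $n\ge5$. For
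$n=4$, such a bound follows from the scalar curvature theorem in \cite{OpenAI}.

Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd},
Theorem~\ref{thm:flex} in Section~\ref{sec:construction}, and
Theorem~\ref{thm:equality} in Section~\ref{sec:rigidity}.

\section{The spectral estimate in odd dimensions}\label{sec:odd}

Throughout this section $n=2m+1$ with $m\ge2$. We identify vectors with
one-forms and normalize $|e^1\wedge e^2|=1$.

\subsection{The Weitzenb\"ock curvature term}

Let $V$ be an oriented Euclidean space of dimension $n$. Every
$\omega\in\Lambda^2V^*$ can be written in a positively oriented orthonormal
basis as
\begin{equation}\label{eq:normal}
\omega=\sum_{a=1}^m\mu_a\,e^{p_a}\wedge e^{q_a},\qquad
p_a=2a-1,\quad q_a=2a,\qquad \mu_1\ge\dots\ge\mu_m\ge0.
\end{equation}
Define
\[
Y(\omega)=\mu_m\,e_n.
\]
If $\mu_m>0$, then $e_n=\star\omega^m/|\omega^m|$, and otherwise $Y(\omega)=0$.
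Hence $Y$ is well defined and $SO(n)$-equivariant, and $m|Y(\omega)|^2\le|\omega|^2$.

The curvature term in the formula $\Delta_H=\nabla^*\nabla+\Q$ on two-forms is
\[
\ip{\Q(\omega)}{\omega}=\sum_{i,j,k}\Ric_{ij}\omega_{ik}\omega_{jk}
-\frac12\sum_{i,j,k,l}R_{ijkl}\omega_{ij}\omega_{kl}.
\]

\begin{lemma}\label{lem:algebra}
Let $R$ be a $\sigma$-PIC algebraic curvature tensor on $V$, and write
$Y=Y(\omega)$. Then
\begin{equation}\label{eq:algebra}
\ip{\Q(\omega)}{\omega}-\Ric(Y,Y)\ge
\frac{n-3}{2}\sigma|\omega|^2+\frac\sigma2\bigl(|\omega|^2-m|Y|^2\bigr).
\end{equation}
If equality holds, then $\Ric(Y,Y)\ge\frac m2\sigma|Y|^2$.
\end{lemma}

\begin{proof}
We start from the pairwise expansion used in \cite{MW,CW}. For $a\ne b$, set
\[
A_{ab}=\sum_{i\in\{p_a,q_a\}}\sum_{j\in\{p_b,q_b\}}R_{ijij},\qquad
B_{ab}=R_{p_aq_ap_bq_b},\qquad C_a=R_{p_anp_an}+R_{q_anq_an},
\]
and $S_{ab}=(\mu_a^2+\mu_b^2)A_{ab}-4\mu_a\mu_bB_{ab}$. Substituting
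\eqref{eq:normal} gives
$\ip{\Q(\omega)}{\omega}=\sum_{a<b}S_{ab}+\sum_a\mu_a^2C_a$. Since
$\Ric_{nn}=\sum_aC_a$, we obtain
\begin{equation}\label{eq:expansion}
\ip{\Q(\omega)}{\omega}-\Ric(Y,Y)=\sum_{a<b}S_{ab}
+\sum_{a<m}(\mu_a^2-\mu_m^2)C_a.
\end{equation}

For $c\in[-1,1]$, apply the curvature hypothesis to the frame
\[
e_{p_a},\quad e_{q_a},\quad \cos t\,e_{p_b}+\sin t\,e_{q_b},\quad
c(-\sin t\,e_{p_b}+\cos t\,e_{q_b})+\sqrt{1-c^2}\,e_n.
\]
Average over $t\in[0,2\pi]$. The terms linear in $\sqrt{1-c^2}$ drop out, and
\begin{equation}\label{eq:tilted}
\frac{1+c^2}{2}A_{ab}-2cB_{ab}+(1-c^2)C_a\ge\sigma\qquad(a\ne b).
\end{equation}
The cases $c=\pm1$ show that both terms on the right of
\begin{equation}\label{eq:pair}
\begin{aligned}
S_{ab}-\sigma(\mu_a^2+\mu_b^2)
={}&\tfrac12(\mu_a+\mu_b)^2(A_{ab}-2B_{ab}-\sigma)\\
&+\tfrac12(\mu_a-\mu_b)^2(A_{ab}+2B_{ab}-\sigma)
\end{aligned}
\end{equation}
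are nonnegative. Next take $a<b=m$ and $c=\mu_m/\mu_a$ in \eqref{eq:tilted}, and
multiply by $\mu_a^2$. This gives
\begin{equation}\label{eq:absorb}
\tfrac12S_{am}+(\mu_a^2-\mu_m^2)C_a\ge\sigma\mu_a^2,
\end{equation}
which is trivially true also when $\mu_a=0$. Estimate the remaining half of each
$S_{am}$, and each $S_{ab}$ with $b<m$, by \eqref{eq:pair}. Then
\eqref{eq:expansion} is at least
\[
\sigma\sum_{a<b}(\mu_a^2+\mu_b^2)+\frac\sigma2\sum_{a<m}(\mu_a^2-\mu_m^2)
=(m-1)\sigma|\omega|^2+\frac\sigma2\bigl(|\omega|^2-m\mu_m^2\bigr).
\]
This proves \eqref{eq:algebra}.

Suppose that equality holds. We may assume $\mu_m>0$. Then \eqref{eq:pair}
vanishes for every pair, so $A_{ab}-2B_{ab}=\sigma$ for all $a\ne b$. Inequality
\eqref{eq:tilted} becomes
\[
\tfrac12(1-c)^2A_{ab}+(1-c^2)C_a\ge(1-c)\sigma.
\]
Dividing by $1-c$ and letting $c\uparrow1$ gives $C_a\ge\sigma/2$ for every $a$.
Hence $\Ric_{nn}\ge m\sigma/2$.
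\end{proof}

\begin{lemma}\label{lem:lipschitz}
The map $Y:\Lambda^2V^*\to V$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
The number $\mu=\mu_m$ is the second smallest singular value of the matrix of
$\omega$, so it is a Lipschitz function of $\omega$. On the open set
$\{\mu>0\}$, the vector $\xi=\star\omega^m/|\omega^m|$ is smooth, $Y=\mu\xi$, and
\[
\mu=\min\{|\iota_v\omega|:\ v\perp\xi,\ |v|=1\}.
\]
Consider a line $\omega(t)=\omega+t\eta$ such that $\mu(0)>0$ and $\mu(t)$ is
differentiable at $0$. Choose a basis \eqref{eq:normal} at $t=0$, and let dots
denote derivatives there. Differentiating $\iota_\xi\omega=0$ gives
$\iota_{\dot\xi}\omega=-\iota_\xi\eta$. Since $\dot\xi\perp\xi$, it follows that
$\mu|\dot\xi|\le|\iota_\xi\eta|$.

Let $v(t)$ be the normalized projection of $e_{p_m}$ to $\xi(t)^\perp$. Then
$\dot v$ is a multiple of $\xi$, so $\iota_{\dot v}\omega=0$. The function
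$|\iota_{v(t)}\omega(t)|$ touches $\mu(t)$ from above at $t=0$, and
$\iota_{v(0)}\omega=\mu e^{q_m}$. Therefore $\dot\mu=\eta(e_{p_m},e_{q_m})$, and
\[
|\dot Y|^2=\dot\mu^2+\mu^2|\dot\xi|^2
\le\eta(e_{p_m},e_{q_m})^2+|\iota_{e_n}\eta|^2\le|\eta|^2.
\]
Thus $Y$ is $1$-Lipschitz along every segment in $\{\mu>0\}$. It is continuous
and vanishes outside this set, so it is $1$-Lipschitz along every segment.
\end{proof}

\subsection{The estimate}

For a differential form $\beta$, write $\E(\beta)=\int_M(|d\beta|^2+|d^*\beta|^2)$.

\begin{proposition}\label{prop:comparison}
Let $M^n$ be an oriented $\sigma$-PIC manifold, let $\omega$ be a smooth
compactly supported two-form, and put $Y=Y(\omega)$. Then
\begin{equation}\label{eq:comparison}
\E(\omega)-\E(Y)\ge\frac{n-3}{2}\sigma\int_M|\omega|^2
+\frac\sigma2\int_M\bigl(|\omega|^2-m|Y|^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lipschitz} and equivariance, $Y$ is a Lipschitz vector field
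with compact support. At a point where $Y$ is differentiable, use an oriented
orthonormal frame whose connection forms vanish at that point. The same lemma
gives $|\nabla_XY|\le|\nabla_X\omega|$ for every $X$. Thus
$|\nabla Y|\le|\nabla\omega|$ almost everywhere.

The Bochner identity $\E(Y)=\int_M(|\nabla Y|^2+\Ric(Y,Y))$ holds for such a
field by approximation in $W^{1,2}$. Subtracting it from the Bochner identity for
$\omega$ gives
\[
\E(\omega)-\E(Y)=\int_M\bigl(|\nabla\omega|^2-|\nabla Y|^2\bigr)
+\int_M\bigl(\ip{\Q(\omega)}{\omega}-\Ric(Y,Y)\bigr).
\]
Now apply Lemma~\ref{lem:algebra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Eigenforms lift to the orientation cover, so we may assume that $M$ is oriented.
Suppose that $\E(\omega)\le\frac{n-3}{2}\sigma\int_M|\omega|^2$. Then every
inequality in the preceding proof is an equality, and $\E(Y)=0$. In particular,
almost everywhere we have
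\[
|\nabla Y|=|\nabla\omega|,\qquad \sigma m|Y|^2=\sigma|\omega|^2,
\]
and equality in \eqref{eq:algebra}. The last assertion of
Lemma~\ref{lem:algebra} gives
\[
0=\E(Y)=\int_M\bigl(|\nabla Y|^2+\Ric(Y,Y)\bigr)
\ge\int_M\Bigl(|\nabla\omega|^2+\frac\sigma2|\omega|^2\Bigr).
\]
If $\sigma>0$, then $\omega=0$, which proves \eqref{eq:odd}. If $\sigma=0$, then
$\omega$ is parallel.
\end{proof}

\begin{remark}
Inequality \eqref{eq:comparison} is sharp. On a Sasakian manifold with contact
form $\eta$, take $\omega=\frac12d\eta$. Then $Y=\pm\eta$, $|\omega|^2=m$, and both
forms have eigenvalue $2(n-1)$. So equality holds on every closed $4$-PIC
Sasakian manifold. Examples are the Sasakian Berger spheres whose curvature
operator is at least the identity. These also attain the Gallot--Meyer bound
$\lambda_1^{(2)}\ge2(n-1)$ (see \cite{GM,CKW}), with an eigenform of rank $n-1$.
Thus the rigidity statement (iii) does not extend to odd dimensions.
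\end{remark}

\section{Geometric examples}\label{sec:construction}

In this section $n\ge4$ may have either parity.

\subsection{The curvature of a profile}

Let $(B,u)$ be a profile. Near the boundary, write $g_B=ds^2+a^2d\theta^2$, where
$s$ is the distance to $\partial B$. Then $a$ is even in $s$, and $u$ is odd in
$s$ with $u=s+O(s^3)$. For $p\in S^{n-2}$, put $x=sp\in\mathbb R^{n-1}$. We have
\[
g_B+u^2g_{S^{n-2}}=|dx|^2+\frac{u^2-s^2}{s^4}
\bigl(|x|^2|dx|^2-(x\cdot dx)^2\bigr)+a^2d\theta^2.
\]
Smooth even functions of $s$ are smooth functions of $x$, so this metric is
smooth on $M(B,u)$. If $B$ is oriented with area form $dA$, the form $u\,dA$ is
smooth as well, since it equals $\pm(ua/s)(x\cdot dx)\wedge d\theta$.

In the conformal metric $u^{-2}g_B$, the sufficiency part of the next lemma and
its last assertion are \cite[Lemma~3.1 and Remark~3.2]{CW}. We also need
necessity, so we give the exact curvature formula.

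\begin{lemma}\label{lem:profile}
Let $(B,u)$ be a profile with $-\Delta u=2u$. Then $M(B,u)$ is $4$-PIC if and
only if the profile is extremal. If $B$ is oriented, then $\omega=u\,dA$
satisfies $\Delta_H\omega=2(n-1)\omega$.
\end{lemma}

\begin{proof}
By continuity, it suffices to work over the interior of $B$. Let $v_1,v_2$ be an
orthonormal eigenbasis of $-u^{-1}\nabla^2u$, with eigenvalues $h_1,h_2$. Then
$h_1+h_2=2$. The curvature operator of the warped product has eigenvalue $K$ on
$\vartheta=v_1\wedge v_2$, eigenvalue $h_i$ on $v_i\wedge TS^{n-2}$, and
eigenvalue $\kappa$ on $\Lambda^2TS^{n-2}$. Hence $R$ is the sum of
$(K+\kappa-2)\,\vartheta\otimes\vartheta$ and the Kulkarni--Nomizu product of $g$
with
\[
T=\frac\kappa2g-\sum_{i=1}^2(\kappa-h_i)\,v_i\otimes v_i.
\]
The latter product contributes $2\sum_{a=1}^4T(e_a,e_a)$ to the isotropic
curvature of a frame $e_1,\dots,e_4$. Also,
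$\vartheta_{12}\vartheta_{34}=\vartheta_{13}\vartheta_{24}-\vartheta_{14}\vartheta_{23}$.
Therefore the isotropic curvature equals
\begin{equation}\label{eq:iso}
4+2\sum_{i=1}^2(\kappa-h_i)|v_i^\perp|^2
+(K+\kappa-2)\bigl[(\vartheta_{13}-\vartheta_{24})^2
+(\vartheta_{14}+\vartheta_{23})^2\bigr],
\end{equation}
where $v_i^\perp$ is the component of $v_i$ orthogonal to the frame.

The last condition in \eqref{eq:extremal} says that $\kappa\ge h_1,h_2$. When
$n=4$, we have $v_i^\perp=0$. Thus \eqref{eq:extremal} implies $4$-PIC.
Conversely, a frame with $e_1=v_1$ and $e_3=v_2$ shows that $4$-PIC implies
$K+\kappa\ge2$. If $n\ge5$, frames consisting of one $v_i$ and three vertical
vectors show that it implies $\kappa\ge h_1,h_2$.

Let $*$ be the Hodge star of $B$. The warped product connection gives
$\nabla_X\omega=X\wedge*du$ for both horizontal and vertical $X$. Hence
$d\omega=0$ and $d^*\omega=-(n-1){*du}$. It follows that
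$\Delta_H\omega=-(n-1)(\Delta u)\,dA=2(n-1)\omega$.
\end{proof}

\subsection{Prescribing distances and the first eigenvalue}

Fix $(\Sigma,g_0)$ and $\delta>0$. Write $d_0=d_{g_0}$ and $k=j-2\gamma+1$. Let
$B$ be the complement in $\Sigma$ of $k$ small open geodesic disks with disjoint
closures. We take the disks to have diameter less than $\delta/k$, and so small
that the intrinsic $g_0$-distance in $B$ is at most $d_0+\delta$.

The next lemma controls distances by a network of short curves. This device is
familiar from Gromov--Hausdorff approximation arguments such as \cite{FO}. We
write $\lambda^D$ for the first Dirichlet eigenvalue on $B$.

\begin{lemma}\label{lem:network}
There is a smooth metric $g_1\ge g_0$ on $B$ with $\lambda^D(g_1)=2$ and
$d_{g_1}\le d_0+6\delta$.
\end{lemma}

\begin{proof}
A large multiple $g_-$ of $g_0$ satisfies $g_-\ge g_0$ and $\lambda^D(g_-)<2$. We
next find $g_+\ge g_0$ with $\lambda^D(g_+)>2$. Choose a smooth function $t\ge0$
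on $B$ without critical points. For instance, move all critical points of a
Morse function on $\Sigma$ into one deleted disk. Write
$g_0=|dt|^{-2}dt^2+q$, where $q\ge0$ has kernel spanned by $\nabla t$. Fix
$C\ge\max|dt|^{-1}$, and for $N\ge0$ set
\[
g_+=C^2dt^2+e^{2Nt}q\ge g_0.
\]
For this metric, $|dt|=C^{-1}$ and $\Delta t=NC^{-2}+O(1)$ as $N\to\infty$. If
$\phi$ vanishes on $\partial B$, then
\[
(\min\Delta t)\int_B\phi^2\le-2\int_B\phi\ip{d\phi}{dt}
\le2C^{-1}\|\phi\|_{L^2}\|d\phi\|_{L^2}.
\]
Hence $\lambda^D(g_+)>2$ for large $N$, which we now fix.

Choose a finite set in the interior of $B$ that is $\delta$-dense for
$g_-+g_+$. Join each pair $x',y'$ of its points by a smooth curve in $B$ of
$g_0$-length at most $d_0(x',y')+2\delta$. The union of these curves is compact
and has measure zero. Choose smooth functions $0\le\chi_i\le1$ that vanish on
this union and tend to $1$ almost everywhere. For $0\le\tau\le1$, put
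\[
g_{i,\tau}=(1-\chi_i)g_0+\chi_i\bigl((1-\tau)g_-+\tau g_+\bigr).
\]
Then $g_0\le g_{i,\tau}\le g_-+g_+$, and $g_{i,\tau}=g_0$ along the curves. Given
$x,y\in B$, choose $x',y'$ in the finite set within distance $\delta$ of them. We
obtain
\[
d_{g_{i,\tau}}(x,y)\le2\delta+d_0(x',y')+2\delta\le d_0(x,y)+6\delta.
\]

If uniformly equivalent metrics converge almost everywhere, their first
Dirichlet eigenvalues converge. Indeed, upper semicontinuity follows by
dominated convergence with a fixed test function. Lower semicontinuity follows
from Rellich compactness and weak lower semicontinuity of the $L^2$ norm. Thus
$\lambda^D(g_{i,0})<2<\lambda^D(g_{i,1})$ for large $i$. For such an $i$, the
intermediate value theorem gives $\tau$ with $\lambda^D(g_{i,\tau})=2$.
\end{proof}

\subsection{Closing the boundary and proof of Theorem~\ref{thm:flex}}

Let $v$ be a positive first eigenfunction of $g_1$, so that $-\Delta v=2v$. By
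the Hopf lemma, $dv\ne0$ on $\partial B$. Near each boundary circle, choose an
angular coordinate $\theta$ that is constant along the gradient lines of $v$.
Then
\[
g_1=f\,(dv^2+E^2d\theta^2)
\]
for smooth positive functions $f,E$ of $(v,\theta)$. Any metric of this form has
$\Delta v=\partial_vE/(fE)$. Hence
\begin{equation}\label{eq:collar}
-\Delta v=2v\quad\Longleftrightarrow\quad\partial_v\log E=-2vf.
\end{equation}
We can therefore change $f$ freely while retaining the eigenvalue equation.

Choose $0<v_0\le1/2$ so small that $\{v\le v_0\}$ lies in these collars and that,
with $\Sigma'=\{v\ge v_0\}$, the following hold:
\begin{itemize}
\item $\Sigma\setminus\Sigma'$ consists of $k$ disks of $d_0$-diameter less than
$\delta/k$;
\item the intrinsic $g_1$-distance in $\Sigma'$ is at most $d_0+7\delta$;
\item $v_0(1+\max f)^{1/2}<\delta$.
\end{itemize}
The second condition can be met because there are diffeomorphisms
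$B\to\Sigma'$ tending to the identity in $C^1$ as $v_0\to0$.

Fix a cutoff $0\le\chi(v)\le1$ that equals $1$ for $v\le v_0/2$ and vanishes near
$v_0$. For $0<\varepsilon\le1/2$, define on each collar
\[
f_\varepsilon=\chi\,(v^2+\varepsilon^2)+(1-\chi)f,\qquad
E_\varepsilon(v,\theta)=E(v_0,\theta)
\exp\Bigl(2\int_v^{v_0}t\,f_\varepsilon(t,\theta)\,dt\Bigr).
\]
These functions agree with $f$ and $E$ near $v=v_0$. Let $g_B$ equal $g_1$ on
$\Sigma'$ and $f_\varepsilon(dv^2+E_\varepsilon^2d\theta^2)$ on the collars, and
put $u=\varepsilon v$. By \eqref{eq:collar}, $-\Delta u=2u$ throughout $B$.

We check that $(B,u)$ is an extremal profile for small $\varepsilon$. On
$\{v\le v_0/2\}$, put $w=v^2+\varepsilon^2\le1$. After reparametrizing $\theta$, we
have
\[
g_B=w\bigl(dv^2+e^{-2\varepsilon^2v^2-v^4}d\theta^2\bigr),\qquad
|du|^2=\varepsilon^2/w.
\]
The metric is even in $v$, the function $u$ is odd, and $|du|=1$ at $v=0$. So
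$(B,u)$ is a profile. Write the metric as $ds^2+a^2d\theta^2$, with
$ds=\sqrt w\,dv$. Then
\[
u_{ss}=-\frac{u}{w^2},\qquad a_s=\frac{av}{\sqrt w}\Bigl(\frac1w-2w\Bigr).
\]
With $h_1=-u_{ss}/u$ and $K=-a_{ss}/a$, this gives
\[
\kappa=\frac1{\varepsilon^2w},\qquad h_1=\frac1{w^2},\qquad h_2=2-\frac1{w^2},
\qquad K=h_2+\frac{v^2}{w}\Bigl(6-4w^2+\frac2{w^2}\Bigr).
\]
Since $\varepsilon^2\le w\le1$, we have $\kappa\ge h_1\ge h_2$ and $K\ge h_2$. Hence
$K+\kappa\ge h_1+h_2=2$, and \eqref{eq:extremal} holds in this region.

On the compact set $\{v\ge v_0/2\}$, the metrics $g_B$ converge smoothly to a
Riemannian metric as $\varepsilon\to0$. Thus $K$, $|dv|$ and
$u^{-1}\nabla^2u=v^{-1}\nabla^2v$ stay bounded there, whereas
\[
\kappa=\frac{\varepsilon^{-2}-|dv|^2}{v^2}\longrightarrow\infty
\]
uniformly. So \eqref{eq:extremal} holds everywhere when $\varepsilon$ is small.

By Lemma~\ref{lem:profile}, $M(B,u)$ is $4$-PIC and has the eigenvalue $2(n-1)$.
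For even $n$, this is the lowest eigenvalue by \eqref{eq:CW}. The manifold
$M(B,u)$ is the boundary of $B\times D^{n-1}$, an orientable handlebody with one
$0$-handle and $2\gamma+k-1=j$ one-handles. It is therefore diffeomorphic to
$M_j$. This proves (b).

Fix $p\in S^{n-2}$ and let $\iota(x)=(x,p)$. The surface $\iota(\Sigma')$ is
totally geodesic, with induced metric $g_1\ge g_0$. The projection
$M(B,u)\to B$ does not increase lengths. A small deformation of $\iota(\Sigma')$
with fixed boundary projects onto a set containing $\Sigma'$, so it cannot
decrease area. Hence $\iota(\Sigma')$ is stable.

The projection also shows that $d_g(\iota x,\iota y)=d_{g_B}(x,y)$. For
$x,y\in\Sigma'$, we claim that
\[
d_0(x,y)-\delta\le d_{g_B}(x,y)\le d_0(x,y)+7\delta.
\]
The upper bound follows from the choice of $v_0$. For the lower bound, take a
path from $x$ to $y$ in $B$. For each collar in turn, replace the portion between
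first entry and last exit by a $g_0$-geodesic of length at most $\delta/k$. On
the portions of the original path that remain, $g_B\ge g_0$. This proves the
claim.

Finally, each point of a collar is joined to $\Sigma'$ by a coordinate line of
length less than $\delta$. The spherical fibers have diameter at most
$\pi\varepsilon\max v$. Hence $\iota(\Sigma')$ is $2\delta$-dense for small
$\varepsilon$. Replacing $\delta$ by $\delta/7$ proves (a).
\qed

\section{The rank-two equality case}\label{sec:rigidity}

\subsection{The equality equations}

Assume (a) of Theorem~\ref{thm:equality}, and let $\wt M$ be the universal cover.
We use the following result of Chow--Wang
\cite[Theorem~1.5, and Proposition~2.4 with its proof]{CW}. On $\wt M$ there are
a nonzero two-form $\omega$ and a one-form $\alpha$ such that
\begin{equation}\label{eq:system}
d\alpha=\omega,\qquad d^*\alpha=0,\qquad\nabla_X\omega=-2X\wedge\alpha.
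\end{equation}
Either $\omega$ descends to $M$, or $n=4$ and $\star\omega$ descends to $M$. If
$\omega$ has rank at least four somewhere, then $M$ is the round $S^n$ or
$\mathbb{RP}^n$ of curvature one.

Both round spaces satisfy (b), with $B$ the hemisphere. Indeed, the antipodal
map acts on $B$ by rotation through $\pi$, which preserves orientation. We may
therefore assume that $\omega\wedge\omega\equiv0$. Put
\[
u=|\omega|,\qquad Z=\{u=0\},\qquad U=\wt M\setminus Z.
\]
Deck transformations preserve $(\omega,\alpha)$ up to sign. In particular, $u$
and $|\alpha|$ descend to the compact manifold $M$.

\begin{lemma}\label{lem:zeros}
The form $\alpha$ does not vanish on $Z$, and $Z$ is a closed one-dimensional
submanifold, possibly empty. Hence $U$ is dense, connected and simply connected.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:system} gives
$R(X,e_i)\omega=2(X\wedge\nabla_{e_i}\alpha-e_i\wedge\nabla_X\alpha)$. Contract
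with $e_i$ and sum, using $d^*\alpha=0$. As in \cite[Lemma~4.1]{CW}, we obtain
\[
\nabla_X\alpha=-\frac1{2(n-2)}\sum_i\iota_{e_i}R(X,e_i)\omega.
\]
Thus $(\omega,\alpha)$ solves a homogeneous linear ODE along every curve, and so
the pair never vanishes.

Let $z\in Z$, and let $c$ be the geodesic with $c'(0)=\alpha(z)$. The pair
$(0,c')$ solves the same ODE along $c$, so $c$ lies in $Z$. On the other hand,
the map $X\mapsto\nabla_X\omega$ has rank $n-1$ at $z$. Hence $n-1$ components of
$\omega$ have independent differentials, and $Z$ is locally contained in a smooth
curve. This curve must agree with $c$ near $z$. The last assertion follows
because $Z$ has codimension at least three.
\end{proof}

\subsection{Global splitting}

\begin{proposition}\label{prop:splitting}
The set $Z$ is nonempty. After multiplying $(\omega,\alpha)$ by a positive
constant, there is a simply connected surface $B^\circ$ such that
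\[
(U,g)=\bigl(B^\circ\times S^{n-2},\ g_B+u^2g_{S^{n-2}}\bigr),\qquad\omega=u\,dA.
\]
The function $u$ depends only on the first factor and satisfies $-\Delta u=2u$
there. Moreover, $|du|\to1$ at every point of $Z$.
\end{proposition}

\begin{proof}
The local part of the argument follows \cite[Section~4.3]{CW}. Differentiating
$\omega\wedge\omega=0$ gives $X\wedge\alpha\wedge\omega=0$ for all $X$, so
$\alpha\wedge\omega=0$. On $U$, write $\omega=u\vartheta$ with
$\vartheta=e^1\wedge e^2$. Then $\alpha$ lies in the plane of $e^1,e^2$. Let $*$ be
the Hodge star of this plane. Pairing the last equation in \eqref{eq:system} with
$\vartheta$ gives $du=2{*\alpha}$. Thus
\[
\alpha=-\tfrac12{*du},\qquad\nabla_X\omega=X\wedge*du.
\]
For $\bar g=u^{-2}g$, the conformal change formula now gives
\[
u^3\,\bar\nabla_X(u^{-3}\omega)
=X\wedge*du-du(X)\vartheta+du\wedge\iota_X\vartheta
-X\wedge\iota_{\nabla u}\vartheta=0.
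\]
So $\ker\omega$ and its orthogonal complement are parallel for $\bar g$.

The metric $\bar g$ is complete on $U$. Indeed,
$|d\log u|_{\bar g}=|du|_g=2|\alpha|$ is bounded. Along a curve of finite
$\bar g$-length, $u$ therefore stays between two positive constants, and the
curve converges to a point of $U$. By Lemma~\ref{lem:zeros} and the de Rham
theorem, $(U,\bar g)$ is a product of complete simply connected manifolds
$B^\circ$ and $F$, with $TF=\ker\omega$. Since $du$ vanishes on $TF$, we get
$g=g_B+u^2g_F$ and $\omega=u\,dA$. The equation $d\alpha=\omega$ becomes
$-\Delta u=2u$.

If $Z$ were empty, $u$ would attain a positive minimum, contradicting this
equation. Fix $z\in Z$ and a sequence $(b_i,y_i)\to z$ in $U$. Let $\Pi$ be any
tangent two-plane of $F$, with curvature $K_F(\Pi)$. The corresponding vertical
plane over $b_i$ has sectional curvature
\[
\frac{K_F(\Pi)-|du|^2(b_i)}{u(b_i)^2}.
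\]
These numbers are bounded because $M$ is compact, while $u(b_i)\to0$. Hence
\[
K_F(\Pi)=\lim_{i\to\infty}|du|^2(b_i)=4|\alpha(z)|^2>0
\]
for every $\Pi$ and every $z\in Z$. Rescale $(\omega,\alpha)$ so that this constant
is one. Then $F$ is the unit sphere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equality}}

We continue to assume (a). The group $O(n-1)$ acts isometrically on $U$ through
the spherical factor. Since $Z$ has codimension at least two, $\wt M$ is the
metric completion of $U$. The isometries therefore extend to $\wt M$, and the
extensions are smooth by the Myers--Steenrod theorem. The orbits in $U$ have
diameter at most $\pi u$, so $Z$ is fixed pointwise.

Choose $p\in S^{n-2}$. The fixed set of its stabilizer $O(n-2)$ is
\[
\widehat B=Z\cup\bigl(B^\circ\times\{p,-p\}\bigr).
\]
Each component of a fixed set of isometries is a closed totally geodesic
submanifold. Every point of $Z$ is a limit of points from each of
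$B^\circ\times\{p\}$ and $B^\circ\times\{-p\}$. Hence $\widehat B$ is a complete
connected smooth surface. The element $-\mathrm{Id}\in O(n-1)$ fixes $Z$ and
exchanges the two halves. Thus $\widehat B$ is the smooth double of
$B=Z\cup(B^\circ\times\{p\})$.

For a local orthonormal frame $e_1,e_2$ of $\widehat B$, the smooth function
$\omega(e_1,e_2)$ has absolute value $u$. Its gradient has length one along $Z$,
so it changes sign there. Up to sign, it is the odd extension of $u$. It follows
that $(B,u)$ is a simply connected profile. Both $\wt M$ and $M(B,u)$ are metric
completions of $U$, so they are isometric. The profile is extremal by
Lemma~\ref{lem:profile}.

A deck transformation preserves $u$ and $\ker\omega$. It therefore acts as the
product of an isometry of $(B,u)$ and an element of $O(n-1)$. If $\omega=u\,dA$
descends to $M$, the deck group preserves the orientation of $B$. If $n=4$ and
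$\star\omega=\pm u^3\,d\mathrm{vol}_{S^2}$ descends, it preserves the orientation
of $S^2$. This proves (b).

Conversely, assume (b). By Lemma~\ref{lem:profile}, $M$ is $4$-PIC, and
$\omega=u\,dA$ is an eigenform on $M(B,u)$ with eigenvalue $2(n-1)$. If $n=4$, so
is $\star\omega$. The orientation hypothesis ensures that one of these forms
descends to $M$. Hence $\lambda_1^{(2)}\le2(n-1)$, and \eqref{eq:CW} gives
equality.
\qed

\end{document}
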